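\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.6cm,right=2.6cm,top=2.75cm,bottom=2.75cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open problem}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gli}{\mathop{\Gamma\text{-}\liminf}}
\newcommand{\Gls}{\mathop{\Gamma\text{-}\limsup}}

\title[Optimal nonlocal characterizations]{Optimal constants in the nonlocal
characterizations of Sobolev and BV metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

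\begin{document}

\begin{abstract}
We show that the Bourgain--Brezis--Mironescu lower bound for the total variation
holds in every metric measure space, with optimal constant $\log 2$. For $p>1$ we
find the best lower and upper constants in spaces of integer dimension $N$; the lower
bound requires neither doubling nor a Poincar\'e inequality. For Nguyen's
functionals, the $\liminf$ bound holds under doubling alone and can fail without it.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Bourgain, Brezis and Mironescu \cite{BBM} recovered the Sobolev energy as a limit of
fractional energies, and Nguyen \cite{Ng} recovered it from a family of nonconvex
integrals. If $\|\cdot\|$ is a norm on $\R^N$ with unit ball $B$, $p>1$ and
$u\in C_c^\infty(\R^N)$, their formulas read (see \cite{Lu,NS})
\begin{equation}\label{eq:eucl}
\begin{split}
\lim_{s\nearrow1}(1-s)\iint\frac{|u(x)-u(y)|^p}{|B|\,\|x-y\|^{N+ps}}\,dx\,dy
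&=\lim_{\delta\searrow0}\iint_{\{|u(x)-u(y)|>\delta\}}
\frac{\delta^p\,dx\,dy}{|B|\,\|x-y\|^{N+p}}\\
&=\frac{N+p}{p}\int_{\R^N}\fint_B|\nabla u(x)\cdot z|^p\,dz\,dx .
\end{split}
\end{equation}
The factor $|B|\,\|x-y\|^N$ is the volume of a ball, so both functionals make sense
in a metric measure space. There one hopes to compare them with the Cheeger energy
$\Ch_p$, which for $p=1$ is the total variation.

Following work of Munnier \cite{Mu}, Di Marino and Squassina
\cite[Theorems 1.4 and 1.5]{DMS} obtained such a comparison for doubling measures
supporting a Poincar\'e inequality. The $\liminf$ and the $\limsup$ of the first
functional lie between $C_L\Ch_p(u)$ and $C_U\Ch_p(u)$, and for $p>1$ so does the
$\limsup$ of the second. Their lower bounds do not use the Poincar\'e inequality,
but $C_L$ depends on the doubling constant. More general functionals were treated in
\cite{LPZ1,LPZ2,Ol}, and exact limits were computed in \cite{Go,HP,BP} under
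assumptions on the tangent spaces. The $\liminf$ bound for Nguyen's functional, due
in $\R^N$ to Bourgain and Nguyen \cite{BN}, was left in \cite{DMS} as an open
problem. It was recently proved in doubling Poincar\'e spaces by Dai, Hyt\"onen, Yang,
Yuan and Zhao \cite[Theorem 1.3]{DHYYZ}, for a larger family of functionals that we
do not consider. All these works assume some form of doubling.

Our purpose is to determine which hypotheses are needed and what the best constants are.

\subsection{Main results}
Throughout, $(X,d)$ is complete and separable, and $\mu$ is a Borel measure which is
positive and finite on balls. Balls $B(x,r)$ are open, $V(x,r):=\mu(B(x,r))$ and
$\overline V(x,r):=\mu(\{d(x,\cdot)\le r\})$. Inside integrals we often write $d$ for
$d(x,y)$, and the diagonal is always omitted.

\begin{definition}[Volume kernel]
For $x\neq y$ we define $\rho(x,y)$ by
$$\frac1{\rho(x,y)}:=\int_0^1\frac{d\lambda}{(1-\lambda)V(x,d)+\lambda\overline V(x,d)}.$$
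\end{definition}

Thus $\rho(x,y)=\mu(B(x,d(x,y)))$ unless the sphere through $y$ has positive measure.
Since always $V(x,d)\le\rho(x,y)\le\overline V(x,d)$, all our lower bounds hold a
fortiori for the kernel $\mu(B(x,d(x,y)))$. For doubling $\mu$, $\rho$ is a doubling
kernel in the sense of \cite{DMS}, and all such kernels are comparable. For $p\ge1$ set
\begin{align*}
E_s(u;K)&:=(1-s)\int_K\int_{B(x,1)}\frac{|u(x)-u(y)|^p}{\rho(x,y)\,d^{ps}}\,d\mu(y)\,d\mu(x),
\qquad E_s(u):=E_s(u;X),\\
I_\delta(u)&:=\iint_{\{|u(x)-u(y)|>\delta\}}\frac{\delta^p}{\rho(x,y)\,d^{p}}\,d\mu(y)\,d\mu(x).
\end{align*}
Omitting the pairs with $d\geq1$ from $E_s$ strengthens the lower bounds, and for
doubling $\mu$ it changes $E_s(u)$ only by $O(1-s)\|u\|_p^p$. All $\Gamma$-limits are
taken in $L^p(X)$.

\begin{definition}[Dimensions]
We write $\dim X\le N$ if, for each $N'>N$, each bounded set can be covered by
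$O(r^{-N'})$ balls of radius $r$ as $r\to0$. The upper pointwise dimension of $\mu$
is $n(x):=\limsup_{r\to0}\log V(x,r)/\log r$.
\end{definition}

\begin{definition}[Doubling and PI spaces]
The measure $\mu$ is doubling with exponent $D\geq 2$ if $V(x,2r)\le2^DV(x,r)$ for all
$x,r$; then $\dim X\le D$. We call $X$ a $p$-PI space if $\mu$ is doubling and supports
a weak $(1,p)$-Poincar\'e inequality \cite{HKST}.
\end{definition}

Our first result has no hypothesis on the space.

\begin{theorem}[BBM lower bound in BV]\label{thm:bv}
Let $p=1$. For every $u\in L^1(X)$,
$$\Gli_{s\nearrow1}E_s(u)\ge\log2\cdot\Ch_1(u).$$
The constant $\log2$ is optimal, even for $\liminf_{s\nearrow1}E_s(u)$ on compact
geodesic $1$-PI spaces.
\end{theorem}

The next one applies, for instance, to every Radon measure on $\R^N$, with $X$ its support.

\begin{theorem}[BBM type characterization]\label{thm:gamma}
Let $p\ge1$ and $\dim X\le N$. For every $u\in L^p(X)$,
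$$\frac{(\log2)^p}{p(N+p)^{p-1}}\,\Ch_p(u)\le\Gli_{s\nearrow1}E_s(u)
\le\Gls_{s\nearrow1}E_s(u)\le\frac Np\,\Ch_p(u).$$
\end{theorem}

For a fixed function and $p>1$ we identify the best constants in
\cite[Theorem 1.4]{DMS}. Put
$$\kappa_p(n):=\frac{\Gamma(p)\Gamma(n+1)}{\Gamma(n+p)}
=(p-1)\int_0^1(1-\lambda)^{p-2}\lambda^n\,d\lambda,\qquad\kappa_p(\infty):=0.$$

\begin{theorem}[Optimal BBM constants]\label{thm:sharp}
Let $p>1$.
\begin{itemize}
\item[(i)] In every space $X$, for every $u\in W^{1,p}(X)$,
$$\liminf_{s\nearrow1}E_s(u)\ge\int_X\kappa_p(n(x))\,|\nabla u|_w^p\,d\mu .$$
\item[(ii)] If $\dim X\le N$, then for every $u\in L^p(X)$
$$\liminf_{s\nearrow1}E_s(u)\ge\kappa_p(N)\,\Ch_p(u),\quad\text{and if $X$ is also $p$-PI,}
\quad\limsup_{s\nearrow1}E_s(u)\le\frac Np\,\Ch_p(u).$$
\item[(iii)] Among geodesic $1$-PI spaces with $\dim X\le N$, the constant $\kappa_p(N)$
is optimal for every integer $N\ge1$, and $N/p$ is optimal for every real $N\ge1$.
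\end{itemize}
\end{theorem}

\begin{theorem}[Nguyen type characterization]\label{thm:ng}
Let $p\ge1$ and $u\in L^p(X)$.
\begin{itemize}
\item[(i)] If $\dim X\le N$, then $\limsup_{\delta\searrow0}I_\delta(u)\ge C\,\Ch_p(u)$,
where $C=\log2$ for $p=1$ and $C=\kappa_p(N)$ for $p>1$. The latter is optimal for integer $N\geq1$.
\item[(ii)] If $\mu$ is doubling with exponent $D$, then, with an absolute constant $c>0$,
$$\Big(\frac{c\log D}{D}\Big)^p\Ch_p(u)\le\Gli_{\delta\searrow0}I_\delta(u)
\le\Gls_{\delta\searrow0}I_\delta(u)\le2D\,\Ch_p(u).$$
\item[(iii)] For arbitrarily large $D$ there are a doubling space with exponent $D$ and a
function $v$ with $\Ch_p(v)=2$ and
$\liminf_{\delta\searrow0}I_\delta(v)\le C_p(\log D)^{p+1}D^{-p}$. There are also a
nondoubling space with $\dim X\le1$ and a function $v$ with $\Ch_p(v)=2$ and
$\liminf_{\delta\searrow0}I_\delta(v)=0$.
\end{itemize}
\end{theorem}

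In particular, the problem of \cite{DMS} has a positive answer without the Poincar\'e
inequality assumed in \cite{DHYYZ}, whereas doubling cannot be dropped.

Let us describe the proofs. For Theorem \ref{thm:bv} we regularize a set by averaging,
over the radius, a nonlinear function of its density in a ball. Moving the center changes
a volume no faster than changing the radius does, and this replaces doubling. Averaging
over radii, so that volume growth enters through $\log V$, is familiar from random
partitions of metric spaces \cite{CKR,MN}.

For Theorem \ref{thm:sharp} we show that $u$ oscillates on small balls at least as much as
a coordinate function does in an $\ell^1$ product. Otherwise a small perturbation would
lower its energy, against semicontinuity. This use of semicontinuity goes back to
Cheeger's proof of asymptotic harmonicity \cite[Section 3]{Ch}.

Theorem \ref{thm:ng}(i) follows by Nguyen's averaging in $\delta$ \cite{Ng}. For (ii) we
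combine a two-point estimate with a stopping time argument along curves. The same general
scheme appears in \cite{DHYYZ}, and related dyadic arguments appear in \cite{GP,Pi}.

\begin{remark}
Since $\kappa_p(N)\sim\Gamma(p)N^{1-p}$ as $N\to\infty$, there is no dimension-free lower
bound for $p>1$, and the lower constant in Theorem \ref{thm:gamma} has the right order in $N$.
\end{remark}

\begin{open}
Can the lower constant in Theorem \ref{thm:gamma} be replaced by $\kappa_p(N)$ when $p>1$?
We also leave open the best lower constant for $p=1$ and fixed $N$, the optimality of
$\kappa_p(N)$ for noninteger $N$, and the factor $\log D$ between (ii) and (iii) of
Theorem \ref{thm:ng}.
\end{open}

\section{Preliminaries}
\subsection{Sobolev spaces in metric measure spaces}
We use the definitions of \cite[Section 2.1]{DMS}; see \cite{AGS,ADM,DM} for the equivalences.
Curves are absolutely continuous maps $\gamma:[0,1]\to X$, and functions are Borel
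representatives. A $p$-plan is a probability measure $\pi$ on curves such that the laws of
$\gamma_t$ are bounded by a fixed multiple of $\mu$, and
$\int(\int_\gamma g)\,d\pi=\int g\,b_\pi\,d\mu$ for some $b_\pi\in L^{p'}$ and all $g\ge0$.
For $u\in L^p(X)$ the following facts are known.
\begin{itemize}
\item[(a)] $\Ch_p(u)^{1/p}$ is the least $C\in[0,\infty]$ such that
$\int|u(\gamma_1)-u(\gamma_0)|\,d\pi\le C\|b_\pi\|_{p'}$ for all $p$-plans. In particular
$\Ch_p$ is lower semicontinuous in $L^p$.
\item[(b)] If $p>1$ and $\Ch_p(u)<\infty$, that is $u\in W^{1,p}(X)$, then
$\Ch_p(u)=\int|\nabla u|_w^p\,d\mu$. Here $|\nabla u|_w$ is the least $p$-weak upper gradient,
namely the least $g$ such that $u\circ\gamma\in W^{1,1}$ and
$|(u\circ\gamma)'|\le g(\gamma)|\gamma'|$ for $\pi$-a.e.\ $\gamma$ and every $p$-plan $\pi$.
\item[(c)] If $X$ is proper, as it is when $\dim X<\infty$, and $\Ch_p(u)<\infty$, there are
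Lipschitz functions $u_j\to u$ in $L^p$, with bounded support, such that
$\int(\lip u_j)^p\,d\mu\to\Ch_p(u)$. Here $\lip v(x):=\limsup_{y\to x}|v(y)-v(x)|/d(x,y)$.
\end{itemize}
We need a variant of \cite[Lemma 2.6]{DMS} which allows errors at the endpoints.

\begin{lemma}[Semicontinuity]\label{lem:lsc}
Let $u\in L^p(X)$ and $C\geq0$. Suppose that for each ball $K$ there are Borel functions $u_j$ and
$g_j,e_j\ge0$ such that $u_j\to u$ and $e_j\to0$ in measure on $K$,
$\liminf_j\|g_j\|_{L^p(K)}\le C$, and
$$|u_j(\gamma_1)-u_j(\gamma_0)|\le\int_\gamma g_j+e_j(\gamma_0)+e_j(\gamma_1)
\quad\text{for all curves $\gamma$ in $K$.}$$
Then $\Ch_p(u)\le C^p$.
\end{lemma}

\begin{proof}
Fix $K$ and a $p$-plan $\pi$. Pass to a subsequence which realizes the $\liminf$ and along
which $u_j,e_j$ converge a.e.\ in $K$. Then
$|u(\gamma_1)-u(\gamma_0)|\le\liminf_j\int_\gamma g_j$ for $\pi$-a.e.\ curve in $K$. By
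Fatou's lemma, the integral of the left side over these curves is at most $C\|b_\pi\|_{p'}$.
Let $K\uparrow X$ and use (a).
\end{proof}

Truncation does not increase $E_s$ or $I_\delta$, and $\Ch_p$ is lower semicontinuous. So, when
bounding $\Ch_p(u)$ from above by a constant times a limit of these functionals, we may assume
that all functions are uniformly bounded.

\subsection{Preliminaries on the growth of balls}
From now on $\eps:=p(1-s)<1$. The kernel $\rho$ is chosen so that the image of
$\mu/\rho(x,\cdot)$ under $d(x,\cdot)$ is the Stieltjes measure $d\log V(x,\cdot)$:
\begin{equation}\label{eq:log}
\int_{\{a\le d<b\}}\frac{d\mu(y)}{\rho(x,y)}=\log\frac{V(x,b)}{V(x,a)},\qquad0<a<b.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:neps}
n_\eps(x):=\eps\int_{B(x,1)}\frac{d^\eps\,d\mu(y)}{\rho(x,y)}
=\eps^2\int_0^1r^{\eps-1}\log\frac{V(x,1)}{V(x,r)}\,dr .
\end{equation}
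Since $\eps^2\int_0^1r^{\eps-1}\log(1/r)\,dr=1$, we have $\limsup_{\eps\to0}n_\eps(x)\le n(x)$.

\begin{lemma}\label{lem:vol}
Let $\dim X\le N<N'$. Then $\Theta(x):=\max\{1,\sup_{0<r\le1}r^{N'}/V(x,r)\}$ is integrable on
bounded sets. Consequently $n\le N$ a.e., and $\sup_{\eps<1}n_\eps$ is integrable on bounded sets.
\end{lemma}

\begin{proof}
Let $N<N''<N'$. Split a ball $K$ into $O(r^{-N''})$ Borel sets $A$ of diameter less than $r$.
On $A$ we have $V(x,r)\ge\mu(A)$, so $\int_KV(x,r)^{-1}d\mu=O(r^{-N''})$. Multiplying by $r^{N'}$
and summing over dyadic $r$ gives $\Theta\in L^1(K)$. Finally $n\le N'$ where $\Theta<\infty$,
and $n_\eps(x)\le N'+\eps\log(V(x,1)\Theta(x))$ by \eqref{eq:neps}.
\end{proof}

\section{Proof of Theorem \ref{thm:bv}}
\subsection{Lower bound of Theorem \ref{thm:bv}}
The main step is an inequality which holds along every curve.

\begin{proposition}\label{prop:curve}
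Let $u$ be Borel with $|u|\le M$, let $0<\eps<1$ and $\varphi(r):=\eps r^{\eps-1}$. Put
$$G(x):=\int_{B(x,1)}\frac{|u(x)-u(y)|\,\varphi(d)}{\rho(x,y)}\,d\mu(y),
\qquad e(x):=\eps G(x)+2M(1-\eps^\eps).$$
Then every curve $\gamma$ satisfies
$$\log2\cdot|u(\gamma_1)-u(\gamma_0)|\le\int_\gamma G+e(\gamma_0)+e(\gamma_1).$$
\end{proposition}

\begin{proof}
Let $\Psi(\theta):=\int_0^\theta\frac{dt}{2\max\{t,1-t\}}$ and
$F(\alpha,\beta):=\Psi(\frac\alpha{\alpha+\beta})$, for $\alpha,\beta\ge0$ not both zero.
Then $F$ is $C^1$ and
\begin{equation}\label{eq:F}
0\le F_\alpha\le\frac1{2(\alpha+\beta)},\quad F_\beta\le0,\quad
0\le F\le\frac\alpha{\alpha+\beta},\quad F(\alpha,\beta)+F(\beta,\alpha)=\log2 .
\end{equation}
Fix $0<2\eta<a<1$ and a nondecreasing $\chi\in C^1(\R)$, equal to $0$ on $(-\infty,0]$ and to $1$
on $[1,\infty)$. For a Borel set $A$ define
$$W_A(x,r):=\int_A\chi\Big(\frac{r-d}\eta\Big)d\mu(y),\qquad
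w_A(x):=\int_a^1\varphi(r)\,F\big(W_A(x,r),W_{A^c}(x,r)\big)\,dr,$$
and $W:=W_X$. For $r\ge a$ we have $W(x,r)\ge V(x,a/2)$, which is bounded away from zero on the
compact image of $\gamma$.

\emph{Step 1: sets.} Each function $d(\cdot,y)$ is $1$-Lipschitz, so
$|\partial_\tau W_A(\gamma_\tau,r)|\le|\gamma'_\tau|\,\partial_rW_A(\gamma_\tau,r)$, and likewise
for $A^c$. Writing $f(\tau,r):=F(W_A,W_{A^c})(\gamma_\tau,r)$, we get from \eqref{eq:F}
$$|\partial_\tau f|\le|\gamma'|\big(F_\alpha\partial_rW_A-F_\beta\partial_rW_{A^c}\big)
=|\gamma'|\big(2F_\alpha\partial_rW_A-\partial_rf\big)
\le|\gamma'|\Big(\frac{\partial_rW_A}W-\partial_rf\Big).$$
As $\varphi$ decreases and $f\ge0$, we have $-\int_a^1\varphi\,\partial_rf\,dr\le\varphi(a)f(\tau,a)$.
Hence $w_A\circ\gamma$ is absolutely continuous and, for a.e.\ $\tau$,
\begin{equation}\label{eq:set}
|(w_A\circ\gamma)'(\tau)|\le|\gamma'_\tau|\int_Ak_\eta(\gamma_\tau,y)\,d\mu(y),
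\end{equation}
where
$$k_\eta(x,y):=\frac{\varphi(a)\,\chi(\frac{a-d}\eta)}{W(x,a)}
+\int_a^1\frac{\varphi(r)\,\chi'(\frac{r-d}\eta)}{\eta\,W(x,r)}\,dr .$$
The sum $w_A+w_{A^c}$ is the constant $m:=(1-a^\eps)\log2$. Therefore \eqref{eq:set} also holds
with $\int_{A^c}$ on the right.

\emph{Step 2: functions.} Let $v:=\int_{-M}^Mw_{\{u>t\}}\,dt-mM$. Let $A_t(x)$ be that one of the
sets $\{u>t\}$, $\{u\le t\}$ which does not contain $x$, so that
$\int_{-M}^M\mathbf1_{A_t(x)}(y)\,dt=|u(x)-u(y)|$. At each $\tau$ we use the version of
\eqref{eq:set} with $A_t(\gamma_\tau)$ on the right, and obtain
$$|v(\gamma_1)-v(\gamma_0)|\le\int_\gamma G_\eta,\qquad
G_\eta(x):=\int_X|u(x)-u(y)|\,k_\eta(x,y)\,d\mu(y).$$
Also $|w_{\{u>t\}}(x)-m\mathbf1_{\{u>t\}}(x)|=w_{A_t(x)}(x)$, so \eqref{eq:F} gives
$$|v(x)-mu(x)|\le\int_a^1\frac{\varphi(r)}{W(x,r)}\int_X|u(x)-u(y)|\,
\chi\Big(\frac{r-d}\eta\Big)d\mu(y)\,dr .$$

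\emph{Step 3: limits.} Let $\eta\to0$. Then $W(x,r)\to V(x,r)$, and for $t>0$, $0<\lambda<1$,
$$W(x,t+\eta\lambda)\to(1-\chi(\lambda))V(x,t)+\chi(\lambda)\overline V(x,t).$$
Substituting $r=d+\eta\lambda$ in the definition of $k_\eta$ we find, for $y\ne x$,
$$\lim_{\eta\to0}k_\eta(x,y)=\frac{\varphi(a)\mathbf1_{\{d<a\}}}{V(x,a)}
+\frac{\varphi(d)\mathbf1_{\{a\le d<1\}}}{\rho(x,y)}\le\frac{\varphi(d)\mathbf1_{\{d<1\}}}{\rho(x,y)},$$
because $\rho(x,y)\le V(x,r)$ whenever $d<r$. Moreover
$k_\eta\le2\varphi(a)\mathbf1_{\{d<1\}}/V(x,a/2)$. With
$\omega(x,r):=\fint_{B(x,r)}|u(x)-u(y)|\,d\mu(y)$, dominated convergence yields
$$m|u(\gamma_1)-u(\gamma_0)|\le\int_\gamma G+\sum_{i=0}^1\int_0^1\varphi(r)\,\omega(\gamma_i,r)\,dr .$$
For $r\le\eps$ we use $\varphi(r)\omega(x,r)\le G(x)$, which again follows from
$\rho(x,y)\le V(x,r)$. For $r>\eps$ we use $\omega\le2M$. This bounds the last integral by
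$e(\gamma_i)$. Finally let $a\to0$.
\end{proof}

Now let $p=1$, and let $u_s\to u$ in $L^1$ with $|u_s|\le M$. The function $G$ associated with $u_s$
and $\eps=1-s$ satisfies $\int_KG\,d\mu=E_s(u_s;K)$. Along a sequence on which this is bounded,
$e\to0$ in $L^1(K)$. Lemma \ref{lem:lsc} gives
\begin{equation}\label{eq:locbv}
\log2\cdot\Ch_1(u)\le\sup_{K\text{ ball}}\liminf_{s\nearrow1}E_s(u_s;K),
\end{equation}
which proves the lower bound.

\subsection{Optimality in Theorem \ref{thm:bv}}
We use a compact Grushin plane. Let $k\ge2$ be even, $Z:=2^{k+2}$, and
$X:=(\R/16\Z)\times(\R/Z\Z)$ with coordinates $(\xi,z)$ and Lebesgue measure. Let $b(\xi)$ be smooth,
equal to $\operatorname{dist}(\xi,8\Z)^k$ where this distance is at most $3$, and positive elsewhere.
Give $X$ the distance induced by the length $\int(|\xi'|+|z'|/b(\xi))$. The fields
$\partial_\xi$, $b\,\partial_z$ satisfy H\"ormander's condition, so $X$ is a compact geodesic $1$-PI
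space \cite{NSW,Je}, \cite[Section 11]{HK}. Let $u:=\mathbf1_{\{0<\xi<8\}}$. Testing (a) with unit
segments in the $\xi$ direction, with uniformly distributed starting point, gives $\Ch_1(u)\ge2Z$.

The balls which enter $E_s(u)$ can be computed in $\R^2$ with $b=|\xi|^k$. A curve from $(\xi,0)$ to
$(t,z)$ whose first coordinate has maximal modulus $\sigma$ has length at least
$2\sigma-|\xi+t|+\sigma^{-k}|z|$, and a path of three segments attains this value. Hence
$B((\xi,0),r)=\{(t,z):|z|<H(\xi,t,r)\}$, where
$$H(\xi,t,r):=\max_{\sigma\ge\max\{|\xi|,|t|\}}\sigma^k(r+|\xi+t|-2\sigma)_+ .$$
Let $V_\pm(\xi,r):=2\int_{\{\pm t>0\}}H\,dt$. These functions are locally Lipschitz in $r$, so spheres
are negligible. They are homogeneous of degree $m:=k+2$, and $V_\pm(0,r)=cr^m$ with $0<c\le2$. There
are two interfaces, each with two sides, so by homogeneity
$$E_s(u)=4Z(1-s)\int_0^1r^{-s}\int_0^r\frac{\partial_rV_-}{V_++V_-}(\xi,r)\,d\xi\,dr=4ZJ_k,
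\qquad J_k:=\int_0^1\frac{\partial_rV_-}{V_++V_-}(\xi,1)\,d\xi .$$
Let $0<\xi<1$. Below, $C$ is an absolute constant.
\begin{itemize}
\item For $t\le-\xi$ we have $H(\xi,t,r)=H(0,t,r-\xi)$. For $-\xi<t<0$ only $\sigma<(r+\xi)/2$
contributes. Thus $\partial_rV_-(\xi,1)\le cm(1-\xi)^{m-1}+2(\frac{1+\xi}2)^k$.
\item Since $B((0,0),1-\xi)\subset B((\xi,0),1)$, we have $V_-(\xi,1)\ge c(1-\xi)^m$.
\item If $\xi\le1/2$ and $t>0$, the unconstrained maximizer $\sigma=\frac{k(1+\xi+t)}{2(k+1)}$ is at
least $\xi$. So $H(\xi,t,1)=H(0,t,1+\xi)$ and $V_+(\xi,1)=c(1+\xi)^m$.
\item Choosing $\sigma=t$ for $\frac{1+\xi}2<t<1+\xi$ gives $V_+(\xi,1)\ge(1+\xi)^m/(Cm^2)$.
\end{itemize}
It follows that
$$J_k\le\int_0^{1/2}\frac{m(1-\xi)^{m-1}}{(1+\xi)^m+(1-\xi)^m}\,d\xi+Cm^33^{-m}+Cm^22^{-m}.$$
After the substitution $\tau=m\xi$ the integrand is at most $e^{-\tau/2}$. As $k\to\infty$ the right side
therefore tends to $\int_0^\infty(1+e^{2\tau})^{-1}d\tau=\frac12\log2$. Since
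$E_s(u)\le2J_k\Ch_1(u)$ for all $s$, and $E_s(u)$ is finite, the constant $\log2$ is optimal.

\section{Proof of Theorem \ref{thm:gamma}}
\subsection{Upper bound of Theorem \ref{thm:gamma}}
Let $v$ be Lipschitz with bounded support, and let $\lambda>\lip v(x)$. Choose $r\in(0,1)$ such that
$|v(x)-v(y)|\le\lambda d$ on $B(x,r)$. By \eqref{eq:log} and \eqref{eq:neps},
$$\eps\int_{B(x,1)}\frac{|v(x)-v(y)|^p}{\rho(x,y)\,d^{p-\eps}}\,d\mu(y)
\le\lambda^pn_\eps(x)+\eps\Lip(v)^p\log\frac{V(x,1)}{V(x,r)} .$$
The left side is also at most $\Lip(v)^pn_\eps(x)$, and it vanishes for $x$ outside a bounded set.
Lemma \ref{lem:vol} and Fatou's lemma give
\begin{equation}\label{eq:uplip}
\limsup_{s\nearrow1}E_s(v)\le\frac Np\int_X(\lip v)^p\,d\mu .
\end{equation}
The upper bound follows from (c), because the $\Gamma$-$\limsup$ is lower semicontinuous.

\subsection{Lower bound of Theorem \ref{thm:gamma}}
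Let $u_s\to u$ in $L^p$ with $|u_s|\le M$, and fix a ball $K$. Take $N'>N$, $\beta>p$, and $\Theta$ as in
Lemma \ref{lem:vol}. If $r\le r_0(x):=\Theta(x)^{-1/\beta}$, then $V(x,r)\ge r^{N'+\beta}$. As in
\eqref{eq:neps}, for a.e.\ $x\in K$ and with $C$ independent of $x$ and $\eps$,
$$\eps\int_{B(x,r_0)}\frac{d^\eps\,d\mu(y)}{\rho(x,y)}\le N'+\beta+C\eps,\qquad
\int_{\{r_0\le d<1\}}\frac{d\mu(y)}{\rho(x,y)\,d}\le C\,\Theta^{1/\beta}(1+\log\Theta)=:h(x).$$
Here $h\in L^p(K)$ because $\beta>p$. Let $G$ be associated with $u_s$ as in Proposition
\ref{prop:curve}. Split the integral defining $G$ at $d=r_0(x)$, and apply H\"older's inequality to the
inner part. This gives
$$\|G\|_{L^p(K)}\le(N'+\beta+C\eps)^{1-1/p}\big(pE_s(u_s;K)\big)^{1/p}+2M\eps\|h\|_{L^p(K)} .$$
We apply Proposition \ref{prop:curve} and Lemma \ref{lem:lsc} as before, and let $N'\to N$, $\beta\to p$:
\begin{equation}\label{eq:locp}
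(\log2)^p\,\Ch_p(u)\le p(N+p)^{p-1}\sup_{K\text{ ball}}\liminf_{s\nearrow1}E_s(u_s;K).
\end{equation}

\section{Proof of Theorem \ref{thm:sharp}}
\subsection{Upper bound of Theorem \ref{thm:sharp}}
In a $p$-PI space, Lipschitz functions $v$ with bounded support are dense in $W^{1,p}(X)$ and satisfy
$\lip v=|\nabla v|_w$ a.e.\ \cite{Ch,HKST}. Moreover $\limsup_sE_s(w)\le C\,\Ch_p(w)$ for all
$w\in L^p(X)$, with $C$ depending on the space \cite[Theorem 1.4]{DMS}, \cite{LPZ1}. Since $E_s^{1/p}$
is a seminorm, \eqref{eq:uplip} yields
$$\limsup_{s\nearrow1}E_s(u)^{1/p}\le\Big(\frac Np\Ch_p(v)\Big)^{1/p}+\big(C\,\Ch_p(u-v)\big)^{1/p}.$$
Let $v\to u$ in $W^{1,p}(X)$.

\subsection{Lower bound of Theorem \ref{thm:sharp}}
Let $u\in W^{1,p}(X)$ and $g:=|\nabla u|_w$. Fix $x_0\in X$ and $k\ge1$, and put
$$S:=\{x\in B(x_0,k):\ 1/k\le g(x)\le k,\ n(x)\le k\}.$$
We shall prove that
\begin{equation}\label{eq:goal}
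\liminf_{s\nearrow1}E_s(u;S)\ge\int_S\kappa_p(n)\,g^p\,d\mu .
\end{equation}
Letting $k\to\infty$ then gives (i). The lower bound in (ii) follows: if the $\liminf$ is finite, then
$u\in W^{1,p}(X)$ by Theorem \ref{thm:gamma}, and $n\le N$ a.e.\ by Lemma \ref{lem:vol}.

For $x\in S$ define
$$P(x,r):=\int_{B(x,r)}(r-d)^p\,d\mu(y),\qquad
U(x,r):=\int_{B(x,r)}\frac{|u(y)-u(x)|^p}{g(x)^p}\,d\mu(y),\qquad\Delta:=(P-U)_+ .$$

\begin{lemma}[Minimal oscillation]\label{lem:osc}
Let $L>1$ and $S_r:=\{x\in S:V(x,2r)\le LV(x,r)\}$. Then
$$\lim_{r\to0}\int_{S_r}\frac{\Delta(x,r)}{r^pV(x,r)}\,d\mu(x)=0 .$$
\end{lemma}

\begin{proof}
For $r\le1$ let $A_r:=\{x\in S_r:\Delta(x,r)>0\}$ and
$m_r(x,y):=\mathbf1_{A_r}(x)\mathbf1_{B(x,r)}(y)/V(x,r)$. Then $\int m_r\,d\mu(y)\le1$. Also
$\int m_r\,d\mu(x)\le L$, because $V(y,r)\le V(x,2r)\le LV(x,r)$ whenever $m_r(x,y)\neq0$. Consequently
\begin{equation}\label{eq:leb}
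\iint m_r(x,y)\,|f(x)-f(y)|\,d\mu\,d\mu\to0\qquad\text{for every }f\in L^1(X).
\end{equation}
Indeed this is clear for Lipschitz $f$, and the integral is always at most $(1+L)\|f\|_1$.

Let $h(t):=\min\{t,1\}^p$ and $H(t):=\int_0^th$. On $\R\times[0,1]$ define
$$\Phi(t,\ell):=\operatorname{sign}(t)\big(H(|t|+\ell)-H(|t|)-H(\ell)\big).$$
This function is $C^1$, with $|\Phi|\le1$ and $\Phi(t,0)=0$. The quantities
$\Phi_t=h(|t|+\ell)-h(|t|)$ and $|\Phi_\ell|=h(|t|+\ell)-h(\ell)$ lie in $[0,1]$, and
\begin{equation}\label{eq:Phi}
\Phi_t-|\Phi_\ell|\ge\ell^p-|t|^p .
\end{equation}
Evaluate $\Phi$ and its derivatives at $t=\frac{u(y)-u(x)}{rg(x)}$, $\ell=(1-d/r)_+$, and set
$$w_r(y):=r\int\frac{m_r\Phi}{g(x)^{p-1}}\,d\mu(x),\quad
\alpha_r(y):=\int\frac{m_r\Phi_t}{g(x)^p}\,d\mu(x),\quad
\beta_r(y):=\int\frac{m_r|\Phi_\ell|}{g(x)^{p-1}}\,d\mu(x).$$
The functions $w_r/r$, $\alpha_r$, $\beta_r$ are bounded by $Lk^p$ and vanish outside $B(x_0,k+1)$.

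Let $\gamma$ be a curve with $u\circ\gamma\in W^{1,1}$. Since $\Phi=\Phi_t=0$ where $\ell=0$, the cutoff in
$m_r$ can be omitted from $w_r$; moreover the derivative of $\ell$ along $\gamma$ vanishes a.e.\ on
$\{\ell=0\}$. The chain rule and Fubini's theorem then give $w_r\circ\gamma\in W^{1,1}$ and
$$|(w_r\circ\gamma)'-\alpha_r(\gamma)(u\circ\gamma)'|\le\beta_r(\gamma)|\gamma'|.$$
Thus, for $0<\sigma\le(Lk^p)^{-1}$ and $z_r:=\alpha_rg-\beta_r$, the function $g-\sigma z_r$ is a $p$-weak
upper gradient of $u-\sigma w_r$. As $w_r\to0$ in $L^p$, semicontinuity gives
$$\int g^p\,d\mu\le\liminf_{r\to0}\int(g-\sigma z_r)^p\,d\mu .$$
All the $|z_r|$ are bounded by one function in $L^p$. So the last integral equals
$\int g^p-p\sigma\int g^{p-1}z_r+o(\sigma)$, uniformly in $r$. Letting $\sigma\to0$ we get
$\limsup_{r\to0}\int g^{p-1}z_r\,d\mu\le0$.

On the other hand, put $q:=g(y)/g(x)$. By \eqref{eq:Phi} and $|q^{p-1}-1|\le|q^p-1|$,
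\begin{align*}
\int g^{p-1}z_r\,d\mu&=\iint m_r\big(q^p\Phi_t-q^{p-1}|\Phi_\ell|\big)\,d\mu\,d\mu\\
&\ge\iint m_r(\ell^p-|t|^p)\,d\mu\,d\mu-2k^p\iint m_r|g(y)^p-g(x)^p|\,d\mu\,d\mu .
\end{align*}
The first term on the right is the integral in the statement, and the second tends to zero by \eqref{eq:leb}.
\end{proof}

We turn to \eqref{eq:goal}. Fix $x\in S$ and drop it from the notation. Let
$\psi(r):=\eps r^{\eps-p}/\overline V(r)$ for $0<r<1$ and $\psi:=0$ for $r\ge1$. This function is
nonincreasing and right continuous, so $\psi(t)=\nu((t,1])$ for a measure $\nu$ on $(0,1]$, which depends
on $x$ and $\eps$. Since $\rho\le\overline V$, Fubini's theorem gives
\begin{equation}\label{eq:split}
\frac\eps{g(x)^p}\int_{B(x,1)}\frac{|u(x)-u(y)|^p}{\rho(x,y)\,d^{p-\eps}}\,d\mu(y)
\ge\int U\,d\nu\ge\int_0^1P'\psi\,dr-\int\Delta\,d\nu .
\end{equation}

\emph{The main term.} We have $P'(r)=p\int_{B(x,r)}(r-d)^{p-1}d\mu$, and $\overline V=V$ for a.e.\ $r$. Hence
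$$\frac1p\int_0^1P'\psi\,dr=(p-1)\int_0^1(1-\lambda)^{p-2}\int_0^1\eps r^{\eps-1}\frac{V(\lambda r)}{V(r)}\,dr\,d\lambda .$$
By \eqref{eq:neps} and a change of variable,
$$\int_0^1\eps r^{\eps-1}\log\frac{V(r)}{V(\lambda r)}\,dr\le\frac{\lambda^{-\eps}-1}\eps\,n_\eps(x).$$
By Jensen's inequality, the inner integral above has $\liminf$ at least $\lambda^{n(x)}$ as $\eps\to0$.
By Fatou's lemma,
\begin{equation}\label{eq:main}
\liminf_{\eps\to0}\frac1p\int_0^1P'\psi\,dr\ge\kappa_p(n(x)).
\end{equation}

\emph{The error term.} Let $R=R_j:=2^{-j}$, $j\ge1$, and
$Y_j(x):=\sup_{R<r\le2R}\Delta(r)/(R^pV(R))$. We have $P\le r^pV$ and $P'\le pr^{p-1}V$. Integrating by parts,
$$\int_{(R,2R]}P\,d\nu\le P(R)\psi(R)+\int_R^{2R}P'\psi\,dr\le(1+p)\eps R^\eps .$$
Since $\Delta\le P$ and $\nu((R,2R])\le\psi(R)$, it follows that
\begin{equation}\label{eq:err}
\int\Delta\,d\nu\le\sum_{j\ge1}\eps2^{-j\eps}\min\{1+p,Y_j(x)\}.
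\end{equation}
Fix $L>1$ and let $T_j:=\{x\in S:V(x,4R_j)\le LV(x,R_j)\}$, so that $T_j\subset S_r$ for $R\le r\le2R$.
Given an integer $m\geq1$, let $r_i:=R(1+i/m)$. As $U$ is nondecreasing, we have
$\Delta(r)\le\Delta(r_i)+P(r)-P(r_i)$ for $r\ge r_i$. Thus on $T_j$
$$Y_j\le2^pL\Big(\frac pm+\sum_{i=0}^{m-1}\frac{\Delta(r_i)}{r_i^pV(r_i)}\Big).$$
Since $m$ is arbitrary, Lemma \ref{lem:osc} shows that $\int_{T_j}Y_j\,d\mu\to0$ as $j\to\infty$.

For $x\in S$, a telescoping sum shows that the number of $j\le J$ with $x\notin T_j$ is at most
$2\log(V(2)/V(2^{-J}))/\log L$. These $j$ therefore have upper density at most $2k\log2/\log L$, and summation
by parts gives
$$\limsup_{\eps\to0}\sum_{j:\,x\notin T_j}\eps2^{-j\eps}\le\frac{2k}{\log L}.$$
The full sum $\sum_{j\ge1}\eps2^{-j\eps}$ is at most $1/\log2$, so \eqref{eq:err} and Fatou's lemma yield
$$\limsup_{\eps\to0}\int_S\Big(\int\Delta\,d\nu\Big)d\mu(x)\le\frac{2(1+p)k\,\mu(S)}{\log L}.$$
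As $L$ is arbitrary, the left side is zero. Multiply \eqref{eq:split} by $g(x)^p/p$, integrate over $S$, and use
\eqref{eq:main} with Fatou's lemma. This proves \eqref{eq:goal}.

\subsection{Optimality in Theorem \ref{thm:sharp}}\label{sec:opt}
\emph{The lower constant.} Take $\R^N$ with the $\ell^1$ norm and Lebesgue measure, so that
$|\nabla u|_w=\max_i|\partial_iu|$. Let $u(x)=f(x_1)\zeta(x_2/\Lambda,\dots,x_N/\Lambda)$, with nonzero
$f,\zeta\in C_c^\infty$. As $\Lambda\to\infty$, the ratio of \eqref{eq:eucl} to $\Ch_p(u)$ tends to
$$\frac{N+p}p\fint_B|z_1|^p\,dz=\frac{N+p}p\,N\int_0^1t^p(1-t)^{N-1}dt=\kappa_p(N).$$

\emph{The upper constant.} Fix $0<\theta<1/4$, an integer $\lambda\ge6/\theta^2$, and
$Q:=\lfloor\lambda^{N-1}\rfloor$. Let $\mathcal W_j:=\lambda^{-j}\Z\setminus\lambda^{1-j}\Z$ for $j\ge1$. In
$[0,1]\times\{1,\dots,Q\}^{\mathbb N}$ identify $(\xi,a)$ with $(\xi,a')$ when $\xi\in\mathcal W_j$ and $a,a'$
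differ only in the $j$th letter. Keeping only the first $j$ letters gives a metric graph, and we let $d$ be the
limit of the path distances of these graphs. With the product of the uniform measures this is a Laakso space,
which is geodesic and $1$-PI \cite{La,CK}.

Let $x=(\xi,a)$ and $y=(\xi',a')$. Every point of $[0,1]$ is within $\lambda^{-i}$ of $\mathcal W_i\cap[0,1]$,
and the $i$th letter can change only there. Hence $d\ge|\xi-\xi'|$ and
\begin{align}
d(x,y)&\le|\xi-\xi'|+3\lambda^{-j-1}&&\text{if the first $j$ letters agree,}\label{eq:L1}\\
d(x,y)&\ge\min_{w\in\lambda^{-j}\Z}(|\xi-w|+|w-\xi'|)&&\text{otherwise.}\label{eq:L2}
\end{align}
By \eqref{eq:L1}, $\dim X\le N$. The function $u(x):=\xi$ has $\Ch_p(u)=1$.

Call $x$ $j$-good if a point $w\in\lambda^{-j}\Z$ nearest to $\xi$ lies in $\mathcal W_j$ and
$b:=|\xi-w|\ge\theta\lambda^{-j}$. These points have measure $(1-2\theta)(1-1/\lambda)$. For such $x$ put
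$r_1:=3\lambda^{-j-1}/\theta\le b$ and $r_2:=(1+\theta)b$, so that $[r_1,r_2)\subset[\lambda^{-j-1},\lambda^{-j})$.
If $r_1\le d(x,y)<r_2$, then \eqref{eq:L1} gives $|\xi-\xi'|\ge(1-\theta)d$ in the first case, and \eqref{eq:L2}
gives $|\xi-\xi'|\ge(1-\theta)b$ in the second. In both cases $|u(x)-u(y)|\ge(1-2\theta)d$.

By \eqref{eq:L2}, $V(x,r_1)\le2r_1Q^{-j}$. Passing through $w$ and using \eqref{eq:L1}, we see that $B(x,r_2)$
contains every $y$ with $|\xi'-w|<\theta b/2$ whose first $j-1$ letters agree with those of $x$. So
$V(x,r_2)\ge\theta bQ^{1-j}$, and $V(x,r_2)/V(x,r_1)\ge\theta^3\lambda Q/6$. By \eqref{eq:log},
$$E_s(u)\ge\frac{(1-2\theta)^{p+1}(1-1/\lambda)}p\,\log\frac{\theta^3\lambda Q}6\,\sum_{j\ge1}\eps\lambda^{-(j+1)\eps}.$$
The sum tends to $1/\log\lambda$ as $\eps\to0$. Letting next $\lambda\to\infty$ and $\theta\to0$, the right side
tends to $N/p$.

\section{Proof of Theorem \ref{thm:ng}}
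Write $I_\delta(u)=\int G_\delta\,d\mu$, where
$$G_\delta(x):=\int_{\{y:\,|u(x)-u(y)|>\delta\}}\frac{\delta^p\,d\mu(y)}{\rho(x,y)\,d^p}.$$

\subsection{Upper bound of Theorem \ref{thm:ng}}
If $\mu$ is doubling with exponent $D$, then \eqref{eq:log} on dyadic annuli gives
$$\int_{\{d\ge R\}}\frac{d\mu(y)}{\rho(x,y)\,d^p}\le\frac{2D}{R^p}.$$
Let $u$ be Lipschitz and supported in $B(x_0,R)$. If $\lambda>\lip u(x)$ and $\delta$ is small, then
$|u(x)-u(y)|>\delta$ forces $d\ge\delta/\lambda$. Thus $\limsup_\delta G_\delta(x)\le2D(\lip u(x))^p$, and
similarly $G_\delta\le2D\Lip(u)^p$. For $x\notin B(x_0,2R)$ only $y\in B(x_0,R)$ contribute. As $\rho(x,y)$ is
comparable to $\rho(y,x)$, the integral of $G_\delta$ over these $x$ is $O(\delta^p)$. Hence
$\limsup_\delta I_\delta(u)\le2D\int(\lip u)^p\,d\mu$, and we conclude by (c).

\subsection{Lower bounds of Theorem \ref{thm:ng}}
We begin with (i). Assume $|u|\le M$ and $\Lambda:=\limsup_\delta I_\delta(u)<\infty$. Since
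$\delta^{-p}I_\delta(u)$ is nonincreasing, $I_\delta(u)$ is bounded on $(0,2M]$. With $z:=|u(x)-u(y)|/d$, we get
$$\frac\eps{p+\eps}\iint\frac{z^{p+\eps}d^\eps}{\rho(x,y)}\,d\mu\,d\mu
=\int_0^{2M}\eps\delta^{\eps-1}I_\delta(u)\,d\delta\le\Lambda+o(1).$$
Young's inequality gives $z^p/p\le z^{p+\eps}/(p+\eps)+\eps/p^2$. So for every ball $K$, by Lemma \ref{lem:vol},
$$E_s(u;K)\le\Lambda+o(1)+\frac\eps{p^2}\int_Kn_\eps\,d\mu=\Lambda+o(1).$$
For $p=1$ we conclude by \eqref{eq:locbv}. For $p>1$, \eqref{eq:locp} gives $u\in W^{1,p}(X)$, and then
\eqref{eq:goal} gives $\kappa_p(N)\Ch_p(u)\le\Lambda$. The first example of Section \ref{sec:opt} shows optimality.

For (ii) we need two lemmas.

\begin{lemma}[Two-point estimate]\label{lem:two}
Let $\mu$ be doubling with exponent $D$, and put $m:=\lceil2D/\log_2D\rceil$ and $g:=21m\,G_\delta^{1/p}$. If
$d(x,x')\max\{g(x),g(x')\}\le\delta$, then $|u(x)-u(x')|\le2\delta$.
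\end{lemma}

\begin{proof}
Suppose that $|u(x)-u(x')|>2\delta$. Let $t:=d(x,x')$, $v_0:=0$ and $v_j:=V(x,2jt)$. Every $y$ belongs to the
domain of integration of $G_\delta(x)$ or of $G_\delta(x')$. If $y\in B(x,2jt)$ and $j\le2m$, then
$\rho(x,y),\rho(x',y)\le v_{j+1}$ and $d(x,y),d(x',y)\le5mt$. Therefore
$$G_\delta(x)+G_\delta(x')\ge\Big(\frac\delta{5mt}\Big)^p\Sigma,\qquad
\Sigma:=\sum_{j=1}^{2m}\frac{v_j-v_{j-1}}{v_{j+1}} .$$
If $v_{i+1}\le2v_i$ for some $1\le i\le2m$, the first $i$ terms give $\Sigma\ge v_i/v_{i+1}\ge1/2$. Otherwise
$v_j-v_{j-1}\ge v_j/2$ for all $j\le2m$, and the inequality of arithmetic and geometric means gives
$$\Sigma\ge\frac12\sum_{j=m}^{2m-1}\frac{v_j}{v_{j+1}}\ge\frac m2\Big(\frac{v_m}{v_{2m}}\Big)^{1/m}
\ge\frac m2\,2^{-D/m}\ge\frac{\sqrt D}{\log_2D}\ge\frac12 .$$
In both cases $\max\{G_\delta(x),G_\delta(x')\}^{1/p}\ge\delta/(20mt)$, a contradiction.
\end{proof}

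\begin{lemma}[Chaining]\label{lem:chain}
Let $f:[0,1]\to\R$, and let $h:[0,1]\to[0,\infty]$ be Borel. Suppose that $|f(a)-f(b)|\le1$ whenever
$|a-b|\max\{h(a),h(b)\}\le1$. Then
$$|f(1)-f(0)|\le1+36\int_0^1h\,dt+21\big(\sqrt{h(0)}+\sqrt{h(1)}\big).$$
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $S_0:=\{0,1\}$, and let $S_j\supset S_{j-1}$ be a maximal
$2^{-j}$-separated subset of $\{0,1\}\cup\{h\le2^j/3\}$. A gap of generation $j$ is an interval $J$ between
consecutive points of $S_j$. Call it final if $|J|\le3\cdot2^{-j}$ and $h\le2^j/3$ at both endpoints. The values
of $f$ at the endpoints of a final gap differ by at most $1$.

Starting from $[0,1]$, replace each gap of generation $j$ which is not final by the gaps of generation $j+1$ that
it contains. There are at most $2^{j+1}|J|$ of them. If $|J|>3\cdot2^{-j}$, maximality gives $h>2^j/3$ on at least
a third of $J$, so their number is at most $6\cdot2^j|J\cap\{h>2^j/3\}|$. If $|J|\le3\cdot2^{-j}$, their number is
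at most $6$, and $J$ has an endpoint $e\in\{0,1\}$ with $h(e)>2^j/3$. The total number of gaps produced is thus at most
$$1+6\sum_{j\ge0}2^j|\{h>2^j/3\}|+6\sum_{e\in\{0,1\}}\#\{j\ge0:2^j<3h(e)\}.$$
This is bounded by the right side of the claim, since $\sum_{2^j<t}2^j\le2t$ and $\#\{j\ge0:2^j<t\}\le2\sqrt t$.
So the procedure stops, and the final gaps tile $[0,1]$.
\end{proof}

Let $u_\delta\to u$ in $L^p$, and let $g$ be associated with $u_\delta$ as in Lemma \ref{lem:two}. Take a curve
$\gamma$ of length $\ell>0$, reparametrized with constant speed. Lemma \ref{lem:chain} applies to
$f=u_\delta\circ\gamma/(2\delta)$ and $h=\ell\,g\circ\gamma/\delta$. Using $2\sqrt{\ell g}\le\ell+g$, we get
$$|u_\delta(\gamma_1)-u_\delta(\gamma_0)|\le\int_\gamma(72g+42\sqrt\delta)+e(\gamma_0)+e(\gamma_1),
\qquad e:=\delta+21\sqrt\delta\,g .$$
Along a sequence on which $I_\delta(u_\delta)$ is bounded, $e\to0$ in measure. Lemma \ref{lem:lsc} gives
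$$\Ch_p(u)\le(72\cdot21\,m)^p\liminf_{\delta\searrow0}I_\delta(u_\delta).$$
As $m\le3D/\log_2D$, this proves the lower bound in (ii).

\subsection{Optimality in Theorem \ref{thm:ng}}
Given integers $m_k\ge2$, let $Q_k:=m_k^{\lceil p\rceil+1}$. Choose inductively $\delta_k>0$ with
$4m_k\delta_k<\delta_{k-1}$ and $\delta_0=1$, as small as required below. Let
$Y:=\prod_{k\ge1}\{1,\dots,Q_k\}^{2m_k}$ with the uniform probability measure. Give the $i$th coordinate of the
$k$th block the weight $i\delta_k/2$. The distance $d_Y$ between two points is the largest weight of a coordinate
in which they differ. Let $X:=\R\times Y$, with the product measure and the distance $|\xi-\xi'|+d_Y$.

If $\omega(r)$ is the measure of a ball of radius $r$ in $Y$, then balls in $X$ have measure $V(r)=2\int_0^r\omega$,
and spheres are negligible. The function $v(\xi,a):=(1-|\xi|)_+$ has $\Ch_p(v)=2$. If its values at two points differ
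by more than $\delta$, then $|\xi-\xi'|>\delta$ and one of the points has $|\xi|<1$. The part of a ball of radius $r>\delta$
where $|\xi-\xi'|>\delta$ has measure $V(r-\delta)$. Hence
$$I_\delta(v)\le4\delta^p\int_\delta^\infty\frac{2\omega(r-\delta)}{V(r)}\,\frac{dr}{r^p}.$$
Take $\delta=\delta_k$ and $m=m_k$. We use $V(r)\ge2(r-t)\omega(t)$, valid for $0<t<r$, in three ranges.
\begin{itemize}
\item If $\delta<r\le m\delta$, the interval $[r-\delta,r-\delta/2)$ contains a weight of block $k$. So
$V(r)\ge\delta Q_k\,\omega(r-\delta)$, and this range contributes at most $8m/Q_k\le8m^{-p}$.
\item On $(m\delta,\delta_{k-1}/2]$ the function $\omega$ is constant, so there
$2\omega(r-\delta)/V(r)\le1/\max\{\delta,r-m\delta\}$. This range contributes at most $4m^{-p}(2+\log m)$.
\item If $r>\delta_{k-1}/2$, then $V(r)\ge r\,\omega(\delta_{k-1}/4)$, and $\omega(\delta_{k-1}/4)$ depends only on
the earlier blocks. This range contributes at most $m^{-p}$ if $\delta_k$ is small enough.
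\end{itemize}
Thus $I_{\delta_k}(v)\le Cm_k^{-p}\log m_k$.

First let $m_k=m$ and $Q_k=Q$ be constant. An interval $[r,2r)$ contains weights of at most one block, so
$\omega(2r)\le Q^{2m}\omega(r)$. Hence $\mu$ is doubling with exponent $D=1+2m\log_2Q$, which is comparable to
$m\log m$ with constants depending on $p$. This gives the first assertion of (iii).

Next let $m_k=k+1$, and require also $\prod_{i\le k}Q_i^{2m_i}\le(m_k\delta_k)^{-1/k}$. For
$m_{k+1}\delta_{k+1}<r\le m_k\delta_k$, the space $Y$ is then covered by at most $r^{-1/k}$ balls of radius $r$.
So $\dim X\le1$, while $I_{\delta_k}(v)\to0$. By (ii), $\mu$ is not doubling. This completes the proof.

\begin{thebibliography}{99}
\bibitem{ADM} L.~Ambrosio, S.~Di Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014).
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013).
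\bibitem{BBM} J.~Bourgain, H.~Brezis, P.~Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001.
\bibitem{BN} J.~Bourgain, H.-M.~Nguyen, \emph{A new characterization of Sobolev spaces}, C. R. Math. Acad. Sci. Paris 343 (2006).
\bibitem{BP} C.~Brena, A.~Pinamonti, \emph{Nguyen's approach to Sobolev spaces in metric measure spaces with unique tangents}, arXiv:2304.06561.
\bibitem{CKR} G.~Calinescu, H.~Karloff, Y.~Rabani, \emph{Approximation algorithms for the 0-extension problem}, SIAM J. Comput. 34 (2005).
\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{CK} J.~Cheeger, B.~Kleiner, \emph{Inverse limit spaces satisfying a Poincar\'e inequality}, Anal. Geom. Metr. Spaces 3 (2015).
\bibitem{DHYYZ} F.~Dai, T.~P.~Hyt\"onen, D.~Yang, W.~Yuan, Y.~Zhao, \emph{Sharp nonlocal Poincar\'e inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces}, arXiv:2610.40743.
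\bibitem{DM} S.~Di Marino, \emph{Recent advances on BV and Sobolev spaces in metric measure spaces}, PhD thesis, Scuola Normale Superiore, 2014.
\bibitem{DMS} S.~Di Marino, M.~Squassina, \emph{New characterizations of Sobolev metric spaces}, J. Funct. Anal. 276 (2019); arXiv:1803.01658.
\bibitem{GP} M.~Gobbino, N.~Picenni, \emph{Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms}, arXiv:2311.05560.
\bibitem{Go} W.~G\'orny, \emph{Bourgain--Brezis--Mironescu approach in metric spaces with Euclidean tangents}, arXiv:2004.08448.
\bibitem{HK} P.~Haj\l asz, P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).
\bibitem{HP} B.-X.~Han, A.~Pinamonti, \emph{On the asymptotic behaviour of the fractional Sobolev seminorms in metric measure spaces: Bourgain--Brezis--Mironescu's theorem revisited}, arXiv:2110.05980.
\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, J.~Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge Univ. Press, 2015.
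\bibitem{Je} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).
\bibitem{La} T.~Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. 10 (2000).
\bibitem{LPZ1} P.~Lahti, A.~Pinamonti, X.~Zhou, \emph{A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces}, Nonlinear Anal. 241 (2024).
\bibitem{LPZ2} P.~Lahti, A.~Pinamonti, X.~Zhou, \emph{BV functions and nonlocal functionals in metric measure spaces}, arXiv:2310.08882.
\bibitem{Lu} M.~Ludwig, \emph{Anisotropic fractional Sobolev norms}, Adv. Math. 252 (2014).
\bibitem{MN} M.~Mendel, A.~Naor, \emph{Ramsey partitions and proximity data structures}, J. Eur. Math. Soc. 9 (2007).
\bibitem{Mu} V.~Munnier, \emph{Integral energy characterization of Haj\l asz--Sobolev spaces}, J. Math. Anal. Appl. 425 (2015).
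\bibitem{NSW} A.~Nagel, E.~M.~Stein, S.~Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985).
\bibitem{Ng} H.-M.~Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. 237 (2006).
\bibitem{NS} H.-M.~Nguyen, M.~Squassina, \emph{On anisotropic Sobolev spaces}, Commun. Contemp. Math. 21 (2019).
\bibitem{Ol} R.~D.~Oleinik, \emph{On estimates of the Bourgain--Brezis--Mironescu type in the singular context}, arXiv:2510.18720.
\bibitem{Pi} N.~Picenni, \emph{Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals}, arXiv:2610.05929.
\end{thebibliography}

\end{document}
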